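\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\q}{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rad}{Rad}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\inn}{{\rm int}}

\begin{document}

\title[Faithful actions on quotients]{Faithful actions of automorphism groups\\
of free groups on quotients\\ of representation varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an algebraic group over an algebraically closed field of any
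characteristic, and let $R$ be an algebraic group of automorphisms of $G$.
For finite $R$ and $n\geqslant 2$, V.\,L.\,Popov determined when $\Aut(F_n)$
acts faithfully on $\Hom(F_n,G)\q R$. We do this for every reductive $R$, with
no assumption on $G$. In contrast with the finite case, the answer depends on
$n$. We also give a geometric criterion valid for every $R$ for which the
quotient exists. For a noncommutative connected reductive $G$, we compute the
kernel of the action; it is trivial exactly when $R^0$ is not epimorphic in
$\Int(G)$. Together with a criterion for $n=1$ in characteristic zero, this
answers a question of Popov.
\end{abstract}

\maketitle

\section{Introduction}

Spaces of representations of free groups are a rich source of algebraic
varieties with large automorphism groups. This paper is concerned with the
question of how much of the group $\Aut(F_n)$ survives when one passes from such
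a space to a quotient. The ground field $k$ is algebraically closed, and its
characteristic is arbitrary unless stated otherwise.

Let $F_n$ be the free group on $f_1,\ldots,f_n$, let $G$ be an algebraic group,
which may be disconnected and nonaffine, and put
\[
X:=\Hom(F_n,G)=G^n.
\]
An element $\sigma\in\Aut(F_n)$ defines the automorphism
$\sigma_X\colon x\mapsto x\circ\sigma$ of $X$. An algebraic subgroup $R$ of
$\Aut(G)$ acts on $X$ by $r\cdot x=r\circ x$, and this action commutes with all
$\sigma_X$. Suppose that it has a categorical quotient
\[
\pi\colon X\to X\q R;
\]
this is so whenever $R$ is reductive (Proposition \ref{exist}). Then
$\Aut(F_n)$ acts on $X\q R$, with kernel
\[
K=\{\sigma\in\Aut(F_n)\mid \pi\circ\sigma_X=\pi\}.
\]

In \cite{Po22}, Popov posed the problem of finding all pairs $(G,R)$ for which
$K$ is trivial. For such a pair, $\Aut(X\q R)$ contains $\Aut(F_n)$, and so is
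nonlinear if $n\geqslant3$ by \cite{FP92}. He singled out two cases: (F), where
$R$ is finite, and (R), where $G$ is affine and $R$ is reductive. His main
theorem \cite[Thm.\,1.1]{Po22} settles case (F): for $n\geqslant2$, the action
is faithful if and only if $G^0$ is nonsolvable. In case (R), he treated
$R=\Int(G)$ in \cite{Po22}, and proved faithfulness in \cite{Po23} when
${\rm char}(k)=0$, $G$ is connected semisimple, and $R$ lies in a maximal torus.
In \cite{Po23} he also asked for the classification of all triples $(G,R,n)$
with trivial $K$, where $G$ is connected reductive and $R$ is a closed subgroup
of $G$ acting by conjugation.

Our first result covers both (F) and (R). Let $Q:=\Rad(G)$ be the largest
connected solvable closed normal subgroup of $G$, and let $A$ be the adjoint
group of the semisimple group $G^0/Q$. By a \emph{Levi subgroup} of $G$ we mean
a connected semisimple closed subgroup $S$, possibly trivial, such that
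$G^0=SQ$.

\begin{theorem}\label{main}
Let $G$ be any algebraic group, let $R$ be a reductive algebraic subgroup of
$\Aut(G)$, and let $n\geqslant2$. Denote by $C$ the identity component of the
kernel of $R\to\Aut(A)$. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item the action of $\Aut(F_n)$ on $X\q R$ is not faithful;
\item $R^0$ maps onto $\Int(A)$, and $G$ has an $R^0$-stable Levi subgroup $S$
such that $R^0$ acts trivially on $(G/S)^n\q C$.
\end{enumerate}
\end{theorem}

For finite $R$, condition (b) says that $A$ is trivial, and we recover Popov's
theorem. The faithfulness theorem of \cite{Po23} for $n\geqslant 2$ is a special
case of part (a) of the next corollary.

\begin{corollary}\label{cor}
Keep the assumptions of Theorem {\rm\ref{main}}.
\begin{enumerate}[\rm(a)]
\item If $R^0$ does not map onto $\Int(A)$, then the action is faithful. If $G$
is reductive, the converse holds as well.
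\item Let ${\rm char}(k)=0$, let $G$ be connected, and let $\mathfrak q$ be the
Lie algebra of $Q$. The action is not faithful if and only if $R^0$ maps onto
$\Int(A)$ and $k[\mathfrak q^n]^C=k[\mathfrak q^n]^{R^0}$.
\end{enumerate}
\end{corollary}

The condition on invariants cannot be omitted, and it makes the answer depend
on $n$.

\begin{proposition}\label{example}
Let $G=\Mat_{2\times m}\rtimes\SL_2$ with $m\geqslant1$, and let $R$ be the
group of automorphisms $(M,g)\mapsto(aMb^{-1},aga^{-1})$, where $a\in\SL_2$,
$b\in\SL_m$. For $n\geqslant2$, the action of $\Aut(F_n)$ on $X\q R$ is faithful
if and only if $2n>m$.
\end{proposition}

Our second result imposes no condition on $R$. For an algebraic group $H$, let
$\mathscr P(H)$ be the last term of the derived series of $H^0$. Put
$P:=\mathscr P(G)$. For $x\in X$, let $H_x$ be the closure of $x(F_n)$ in $G$,
and put $P_x:=\mathscr P(H_x)$. Let $\Lambda$ be the intersection of the kernels
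of all homomorphisms $F_n\to G/G^0$, let $d$ be the derived length of $Q$, and
let $N_*$ be the $d$th derived subgroup of $\Lambda$. The group $F_n/N_*$ is
virtually solvable, and $N_*$ does not depend on $R$. Subgroups of $G$ act on
$X$ by conjugation.

\begin{theorem}\label{general}
Let $G$ be any algebraic group, let $n\geqslant2$, and let $R$ be any algebraic
subgroup of $\Aut(G)$ for which $X\q R$ exists. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item the action of $\Aut(F_n)$ on $X\q R$ is not faithful;
\item $\inn_w\in K$ for all $w\in N_*$.
\end{enumerate}
If $k$ is uncountable, they are equivalent to
\begin{enumerate}[\rm(a)]
\item[\rm(c)] $\pi$ is constant on $P_x\cdot x$ for every $x\in X$.
\end{enumerate}
If $n\geqslant 2+\dim\Rad(P)$, then for any $k$ they are equivalent to
\begin{enumerate}[\rm(a)]
\item[\rm(d)] $\pi$ is constant on every $P$-orbit.
\end{enumerate}
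\end{theorem}

Thus faithfulness can always be tested on one inner automorphism, chosen
independently of $R$.

Our third result describes $K$ itself. A closed subgroup $H$ of $A$ is called
\emph{epimorphic} if $k[A/H]=k$ or, equivalently, if $V^H=V^A$ for every
finite-dimensional $A$-module $V$; see \cite{BB92}. Parabolic subgroups are
epimorphic, and proper reductive subgroups are not. If $G$ is connected
reductive, then $\Int(G)=A$, and we identify $R^0$ with its image in $A$. Let
$\iota\in\Aut(F_n)$ be the automorphism inverting every $f_i$.

\begin{theorem}\label{kernel}
Let $G$, $R$, $n$ be as in Theorem {\rm\ref{general}}, with $G^0$ nonsolvable.
\begin{enumerate}[\rm(a)]
\item $K\subseteq\Int(F_n)$ if $n\geqslant3$, and
$K\subseteq\Int(F_2)\langle\iota\rangle$ if $n=2$.
\item Let $G$ be connected reductive. If $R^0$ is not epimorphic in $A$, then
$K$ is trivial. If it is epimorphic, then $K\supseteq\Int(F_n)$.
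\item In the latter case $K=\Int(F_n)$, with the following exception. If $n=2$,
all simple factors of $G$ have type ${\sf A}_1$, and some element of $R$
preserves each of them and inverts the torus $Q$, then
$K=\Int(F_2)\langle\iota\rangle$.
\end{enumerate}
\end{theorem}

For $G=\SL_2$, $R=\Int(G)$ and ${\rm char}(k)=0$, the kernel was found by
Horowitz \cite{Ho75}. If $G$ is a torus, then $K\supseteq\Int(F_n)$. Hence
Theorem \ref{kernel} answers the question of \cite{Po23} for all $n\geqslant2$.
That question is asked in characteristic zero, and its remaining case is as
follows.

\begin{proposition}\label{rankone}
Let ${\rm char}(k)=0$ and $n=1$. Let $G$ be a connected reductive group with a
maximal torus $T$, let $w_0$ be the longest element of the Weyl group, and let
$R$ be a closed subgroup of $A=\Int(G)$ for which $X\q R$ exists. The action of
$\Aut(F_1)$ on $X\q R$ is not faithful if and only if $w_0$ inverts $T$ and acts
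trivially on $V^T$ for every simple $A$-module $V$ with $V^R\ne0$.
\end{proposition}

The simple modules of simple groups such that $w_0$ acts on $V^T$ by $\pm1$ are
listed, with the signs, in \cite[Thm.\,1.1]{LS18}. Taking tensor products gives
the list for all $A$.

Sections \ref{s:quot} and \ref{s:gen} are preparatory. Theorem \ref{general} is
proved in Section \ref{s:general} and is then used in the proof of Theorem
\ref{main}, which occupies Sections \ref{s:suff}--\ref{s:nec}. The other
statements are proved in Sections \ref{s:cor}--\ref{s:one}.

\section{Conventions and notation}\label{s:conv}

Varieties are reduced and separated, and are identified with their sets of
$k$-points. Subgroups, stabilizers and kernels carry the reduced structure. For
the basic theory of algebraic groups we refer to \cite{Bo91}. Reductive groups
are affine but may be disconnected. As in \cite{Po22}, an algebraic subgroup of
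$\Aut(G)$ is an algebraic group acting morphically and faithfully on $G$ by
group automorphisms. Except in Section \ref{s:one}, we assume $n\geqslant2$.

We write $\inn_g$ for conjugation by $g$, and $\mathscr C_H(M)$,
$\mathscr N_H(M)$ for the centralizer and the normalizer of $M$ in $H$. For
$w\in F_n$ we abbreviate $(\inn_w)_X$ to $w_X$, and use the same symbol for the
maps it induces on quotients of $X$. Thus
\begin{equation}\label{inner}
w_X(x)=x(w)\cdot x.
\end{equation}
Products in the group $G^n$ are written without a dot.

We identify $A$ with $\Int(A)=\Aut(A)^0$. The natural homomorphisms
$G\to\Aut(A)$ and $R\to\Aut(A)$ are denoted by $\kappa$ and $r\mapsto\bar r$.
The kernel of $\kappa$ is virtually solvable. We also write $\kappa$ for the
induced morphism $X\to\Aut(A)^n$. It is $R$-equivariant and maps each component
onto a component.

By Chevalley's theorem, $G^0$ has a largest connected affine closed subgroup
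$G_{\rm aff}$, and $G^0/G_{\rm aff}$ is an abelian variety. For any algebraic
group $H$, the group $\mathscr P(H)$ is closed, connected, perfect and affine.
It is the smallest closed normal subgroup of $H$ with virtually solvable
quotient. We have $G^0=PQ$.

When $k$ is uncountable, a property holds for a \emph{very general} point of a
variety if it holds on a countable intersection of dense open subsets. Such an
intersection is dense. An algebraically closed extension of $k$ affects neither
equalities of morphisms nor the formation of $Q$, $P$, fixed point subgroups and
algebras of invariants. In particular, extending scalars in $\pi$ does not change
$K$.

\section{Quotients by reductive groups}\label{s:quot}

Recall that a good quotient by a group $H$ is an affine invariant morphism
$\pi_H$ whose target has structure sheaf $(\pi_{H*}\mathcal O)^H$. For reductive
$H$, it is a surjective categorical quotient, it is compatible with extensions
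of $k$, and it can be formed in stages. It separates disjoint closed invariant
subsets, so each fiber contains exactly one closed orbit; see
\cite[Chap.\,1]{MF82}, \cite[Chap.\,3]{Ne78}. Consequently, a fiber is a single
orbit if it contains a closed orbit with finite stabilizers, and in particular
if all its points have finite stabilizers.

\begin{proposition}\label{exist}
Every action of a reductive group $H$ on the variety $X=G^n$ has a good quotient
$\pi_H\colon X\to X\q H$.
\end{proposition}

\begin{proof}
The morphism $f\colon X\to B:=(G/G_{\rm aff})^n$ is affine, and $B$ is
projective. Morphisms from a connected affine group to an abelian variety are
constant, so $f$ is $H^0$-invariant. Hence
${\rm Spec}_B(f_*\mathcal O_X)^{H^0}$ is a good quotient by $H^0$. It is affine
and of finite type over $B$, hence quasi-projective. Therefore it has a good
quotient by the finite group $H/H^0$.
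\end{proof}

\begin{lemma}\label{finite}
{\rm(a)} A nontrivial normal subgroup of $\Aut(F_n)$ has nontrivial intersection
with $\Int(F_n)$.

{\rm(b)} Let $Z\to Z'$ be an $\Aut(F_n)$-equivariant morphism of varieties with
finite fibers. If the action on $Z'$ is not faithful, neither is that on $Z$.
\end{lemma}

\begin{proof}
Part (a) follows from the identity
$\sigma\,\inn_u\,\sigma^{-1}\inn_u^{-1}=\inn_{\sigma(u)u^{-1}}$. In (b), the
fibers have at most $m$ points for some $m$. By (a), some $\inn_w$ with $w\ne e$
acts trivially on $Z'$. Its $m!$th power is nontrivial and acts trivially on $Z$.
\end{proof}

\section{Homomorphisms in general position}\label{s:gen}

In this section $k$ is uncountable.

\begin{definition}
A homomorphism $y\colon F_n\to\Aut(A)$ is \emph{thick} if the closure of $y(N)$
contains $A$ for every nontrivial normal subgroup $N$ of $F_n$. A point $x\in X$
is \emph{thick} if $\kappa(x)$ is.
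\end{definition}

We shall show that very general points are thick. For homomorphisms into $A$
this is well known, and much more is true; see \cite{Ti72}, \cite{BGGT12}. We
need it on all components of $\Aut(A)^n$.

\begin{lemma}\label{open}
Let $Z$ be an irreducible variety, $M$ an affine variety, and
$\varphi_\nu\colon Z\to M$ a family of morphisms. If the set
$\{\varphi_\nu(z)\}_\nu$ is dense in $M$ for one $z\in Z$, then it is dense for
very general $z$.
\end{lemma}

\begin{proof}
Write $k[M]$ as an increasing union of finite-dimensional subspaces $V_j$.
Density means that, for each $j$, the evaluations at the points $\varphi_\nu(z)$
span $V_j^*$. For a fixed $j$, this is an open condition on $z$.
\end{proof}

Let $\mathcal B$ be the flag variety of $A$, and $B_p$ the stabilizer of
$p\in\mathcal B$. For opposite $p,q\in\mathcal B$, put $T_{p,q}=B_p\cap B_q$,
and let $\lambda_{p,q}\colon\mathbb G_m\to T_{p,q}$ be the sum of the coroots
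that are positive for $B_q$.

\begin{lemma}\label{twotori}
There are opposite pairs $(p,q)$ and $(p',q')$ such that the images of
$\lambda_{p,q}$ and $\lambda_{p',q'}$ generate $A$.
\end{lemma}

\begin{proof}
We may assume $A\neq\{e\}$. We use the following facts on the Bruhat
decomposition. As $t\to0$, the element $\lambda_{p,q}(t)$ contracts each
$B_q$-orbit in $\mathcal B$ to its unique $T_{p,q}$-fixed point. For the open
orbit, this point is $p$. The orbits of codimension one correspond to the minimal
parabolic subgroups $P_i\supsetneq B_p$, and the fixed point $p_i$ of the $i$th
orbit lies on the projective line $P_ip$ and differs from $p$. The closure
$\mathcal D_i$ of this orbit is the preimage of the complement of an affine open
subset under the projection of $\mathcal B$ onto a quotient of $A$ by a maximal
parabolic subgroup.

Take pairwise opposite $p,p',q'$, and let $\mathcal C$ be the closure of
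$\lambda_{p',q'}(\mathbb G_m)p$. This complete curve contains $p'$ and $q'$, so
none of the projections just mentioned contracts it. Hence it meets every
$\mathcal D_i$, whatever $q$ is. Choose $q$ general. Then $q$ is opposite to $p$
and to the finitely many $T_{p',q'}$-fixed points, and, by a dimension count,
$\mathcal C$ misses all $B_q$-orbits of codimension at least two. So
$\mathcal C$ meets every $B_q$-orbit of codimension one.

Let $L$ be the connected closed subgroup generated by the two images, and let
$Z$ be a closed $L$-orbit in $\mathcal B$. Taking limits, we see in turn that $Z$
contains a $T_{p',q'}$-fixed point, the point $p$, the curve $\mathcal C$, and
all $p_i$. The image of $Z$ in $A/P_i$ is complete. Hence $L\cap P_i$ is parabolic
in $L$, and therefore connected. Thus $Z\cap P_ip=(L\cap P_i)p$ is closed and
connected. It contains $p$ and $p_i$, so it equals $P_ip$. By homogeneity, $Z$ is
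a union of fibers of $\mathcal B\to A/P_i$ for every $i$. Since the $P_i$
generate $A$, we get $Z=\mathcal B$.

The radical of $L$ has a fixed point in $\mathcal B$, so by transitivity it is
trivial. A maximal unipotent subgroup of the semisimple group $L$ has the
dimension of the flag variety of $L$, which is at least $\dim\mathcal B$. So it
is maximal unipotent in $A$. By transitivity, $L$ contains all maximal unipotent
subgroups of $A$, and $L=A$.
\end{proof}

\begin{proposition}\label{thick}
Very general points of $\Aut(A)^n$ and of $X$ are thick.
\end{proposition}

\begin{proof}
It suffices to consider a component $Z$ of $\Aut(A)^n$. The finite index
subgroup $\Lambda'=y^{-1}(A)$ of $F_n$ is the same for all $y\in Z$.

Take the pairs of Lemma \ref{twotori}. Using a pinning, we find in every
component of $\Aut(A)$ an element of finite order fixing $p$ and $q$, and hence
commuting with $\lambda_{p,q}$. The same holds for $(p',q')$. So there is
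$y\in Z$ with $y(f_1)=\lambda_{p,q}(t)a_1$ and $y(f_2)=\lambda_{p',q'}(t)a_2$,
where $a_1,a_2$ are such elements and $t$ is not a root of unity. For this $y$,
the group $y(\Lambda')$ is dense in $A$. By Lemma \ref{open}, the same is true
for very general $y\in Z$.

Let $\mu\colon\SL_2\to A$ be a homomorphism whose component in each simple factor
is associated with the highest root. An automorphism preserving the pinning
permutes these roots, and so changes $\mu$ only by conjugation by an element of
the maximal torus. Hence $Z$ contains a point $(b_1,\ldots,b_n)$ with all $b_i$
centralizing $\mu(\SL_2)$. For $y=(\mu(m_i)b_i)_i\in Z$ and $w\in\Lambda'$, we
have
\[
y(w)=\mu\big(w(m_1,\ldots,m_n)\big)\,w(b_1,\ldots,b_n).
\]
The group $\SL_2(k)$ contains a free group of rank $n$. So for $w\ne e$, the
projection of $y(w)$ to any simple factor is a nonconstant function of $y\in Z$.
For very general $y$, all these projections are therefore nontrivial.

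Let $y$ have both properties, and let $N\ne\{e\}$ be normal in $F_n$. The closure
of $y(N\cap\Lambda')$ is normal in $A$ and projects nontrivially to every simple
factor, so it equals $A$.
\end{proof}

When $R$ is connected reductive and $C$ is as in Theorem \ref{main}, we write
\begin{equation}\label{CD}
R=CD,
\end{equation}
where $D$ is a connected closed normal subgroup commuting with $C$ and $C\cap D$
is finite. The kernel $Z_D$ of $D\to A$ is finite. The morphism $\kappa$ descends
to $X\q C$, so we may speak of thick points of $X\q C$.

\begin{lemma}\label{fiber}
{\rm(a)} A thick $y\in\Aut(A)^n$ has trivial stabilizer in $A$, and its
$A$-orbit is a fiber of $\Aut(A)^n\to\Aut(A)^n\q A$.

{\rm(b)} Let $R$ be connected reductive, and let $z\in X\q C$ be thick. Then the
fiber of $X\q C\to X\q R$ through $z$ is $D\cdot z$.
\end{lemma}

\begin{proof}
(a) The stabilizer centralizes $A$, so it is trivial. If the orbit were not
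closed, the Hilbert--Mumford theorem would give a nontrivial cocharacter $\nu$ of
$A$ such that $\nu(t)\cdot y$ has a limit at $0$. The elements $g\in\Aut(A)$ for
which $\nu(t)g\nu(t)^{-1}$ has a limit form a closed subgroup not containing $A$.
This contradicts thickness.

(b) By (a), $\kappa$ maps the fiber into $A\cdot\kappa(z)$. So all points of the
fiber have finite stabilizers in $D$.
\end{proof}

The following choice of generators will be used twice.

\begin{lemma}\label{pair}
Let $S$ be a connected semisimple group with a maximal torus $T$. There is
$b\in S$ such that $b^2$ is central {\rm(}hence lies in $T${\rm)}, the commutators
$[b,a]$, $a\in S$, generate $S$, and $\langle T,b\rangle$ is dense in $S$.
\end{lemma}

\begin{proof}
Take an element whose image in each simple factor of the adjoint group has order
two. All its conjugates have the first two properties. Its conjugacy class is
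irreducible and generates $S$. Only finitely many proper closed subgroups of $S$
contain $T$, so their union does not contain this class.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{s:general}

We use only that $\pi$ is a morphism and that $K$ is normal. So we may extend
scalars and assume that $k$ is uncountable. For $x\in X$, the set
\[
G(x):=\{g\in G\mid\pi(g\cdot x)=\pi(x)\}
\]
is closed. By \eqref{inner} and Proposition \ref{thick}, the inclusion
$\inn_w\in K$ is equivalent to $x(w)\in G(x)$ for all $x$, and also to
$x(w)\in G(x)$ for all thick $x$.

For every $x$, the group $H_x/\overline{x(N_*)}$ is virtually solvable, and
$G^0/P$ is a quotient of $Q$. Hence
\begin{equation}\label{sandwich}
P_x\subseteq\overline{x(N_*)}\subseteq P.
\end{equation}
Let $M$ be a closed normal subgroup of $H:=H_x\cap G^0$ with $\kappa(M)=A$. Then
$H=M(H\cap Q)$, so $H/M$ has derived length at most $d$. Since
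$x(\Lambda)\subseteq H$, we get
\begin{equation}\label{inM}
x(N_*)\subseteq M.
\end{equation}

(a)$\Leftrightarrow$(b) Assume (a). By Lemma \ref{finite}(a), the normal subgroup
$N=\{w\in\Lambda\mid\inn_w\in K\}$ of $F_n$ is nontrivial. For thick $x$, apply
\eqref{inM} to $M=\overline{x(N)}\subseteq G(x)$. This gives (b). The converse
holds because $N_*\ne\{e\}$.

(b)$\Leftrightarrow$(c) The implication (b)$\Rightarrow$(c) follows from
\eqref{sandwich}. For the converse, apply \eqref{inM} to $M=P_x$ with $x$ thick.

(b)$\Leftrightarrow$(d) The implication (d)$\Rightarrow$(b) follows from
\eqref{sandwich}. For the converse, we first find in any given component of $X$ a
point $x=(g_1,\ldots,g_n)$ with $P_x=P$. Put
$P^{(j)}=\mathscr P(\overline{\langle g_1,\ldots,g_j\rangle})$. By Proposition
\ref{thick} for $F_2$, we can choose $g_1,g_2$ in the prescribed components of
$G$ so that $\kappa(P^{(2)})=A$. Then $P^{(2)}$ has codimension at most
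$\dim\Rad(P)$ in $P$. Let $j\geqslant2$ and $P^{(j)}\ne P$. Then $G^0$ does not
normalize $P^{(j)}$, since otherwise $G^0/P^{(j)}$ would be solvable. So we can
choose $g_{j+1}$ in its prescribed component outside $\mathscr N_G(P^{(j)})$. As
$g_{j+1}$ normalizes $P^{(j+1)}$, we have $\dim P^{(j+1)}>\dim P^{(j)}$. The bound
on $n$ now gives $P_x=P$.

By \eqref{sandwich} and Lemma \ref{open}, $x(N_*)$ is dense in $P$ for very
general $x\in X$. If (b) holds, then $P\subseteq G(x)$ for these $x$, and hence
for all $x$. \qed

\section{Proof of Theorem \ref{main}: sufficiency of (b)}\label{s:suff}

The morphism $X\q R^0\to X\q R$ is surjective and has finite fibers. By Lemma
\ref{finite}(b), we may assume throughout the proof of Theorem \ref{main} that
\emph{$R$ is connected}.

Suppose that $R$ maps onto $A$ and that $S$ is an $R$-stable Levi subgroup. The
homomorphism $\kappa\colon S\to A$ is surjective, and its kernel $Z_S$ is the
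center of $S$. The connected group $R$ acts on $S$ by inner automorphisms; it
induces all of them, and $C$ acts trivially. Hence left and right translations
by $S^n$ commute with $C$ and descend to $X\q C$. The variety
\[
Y:=(G/S)^n\q C
\]
is the quotient of $X$ by $S^n\times C$, where $S^n$ acts on the right. It exists
by Proposition \ref{exist}. Let $\psi\colon X\to Y$ be the quotient morphism. The
group $S^n\rtimes R$ acts on $Y$, with $S^n$ acting by left translations.

Now assume that $R$ acts trivially on $Y$. Then so do the elements $r(a)a^{-1}$
with $r\in R$, $a\in S^n$, and they generate $S^n$. Thus $\psi$ is invariant
under $R$ and under both left and right translations by $S^n$.

We claim that every $\sigma_X$ descends to $Y$. By Nielsen's theorem, $\Aut(F_n)$
is generated as a monoid by the permutations and inversions of the generators,
together with the automorphism $f_1\mapsto f_1^{-1}f_2$ fixing the other $f_i$.
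For each of these, $\psi\circ\sigma_X$ is $C$-invariant. It is also right
$S^n$-invariant, because
\[
(g_1a_1)^{-1}=a_1^{-1}g_1^{-1},\qquad
(g_1a_1)^{-1}(g_2a_2)=a_1^{-1}(g_1^{-1}g_2)a_2 .
\]
So it factors through $\psi$, as claimed.

Let $G_1$ be the preimage under $\kappa$ of the finite group of automorphisms of
$A$ preserving a pinning. Then $G_1$ is virtually solvable and $G=G_1S$. As in
\cite{Po22}, choose $w\neq e$ in $F_n$ which is a law of $G_1$; passing to a
power, we may assume $w\in\Lambda$. The map $w_X$ is the identity on $G_1^n$, and
$\psi(G_1^n)=Y$. Hence $\psi\circ w_X=\psi$.

Let $x\in X$, and choose $r\in R$ with $\bar r=\kappa(x(w))$. The points $w_X(x)$
and $r\cdot x$ have the same images under $\psi$ and under $\kappa$. Applying
$\kappa$, we see that the right action of $S^n$ on $X\q C$ has finite
stabilizers. So the fibers of $X\q C\to Y$ are $S^n$-orbits, and
$\pi_C(w_X(x))=\pi_C(r\cdot x)a$ for some $a\in S^n$. Applying $\kappa$ again
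gives $a\in Z_S^n$. Since $R$ fixes $Z_S$ pointwise, we obtain
\begin{equation}\label{almost}
\pi(w_X(x))=\pi(xa)\quad\text{for some }a\in Z_S^n .
\end{equation}
Thus $w_X$ preserves every orbit of the finite group $Z_S^n$ on $X\q R$. Hence a
nontrivial power of $\inn_w$ lies in $K$. This proves (b)$\Rightarrow$(a).

\section{Proof of Theorem \ref{main}: a stable Levi subgroup}\label{s:levi}

In positive characteristic a Levi subgroup need not exist, let alone an
$R$-stable one. We shall deduce its existence from nonfaithfulness. It will be
the group $\mathscr P(G^T)$, where $T$ is a maximal torus of $C$. This group is
defined over the original field, and its properties can be checked after
extending scalars. So in Sections \ref{s:levi}--\ref{s:nec} we assume that $k$ is
uncountable. Then every torus has a dense cyclic subgroup.

\begin{lemma}\label{perfect}
Let $G$ be connected, perfect and not semisimple. Then
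\begin{enumerate}[\rm(a)]
\item $Q$ is not central in $G$;
\item $P_x$ is not semisimple for very general $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G$ is affine, and $Q$ is nontrivial and unipotent.

(a) If $Q$ is central, we may pass to a quotient and assume $Q=\mathbb G_a$. A
$\mathbb G_a$-torsor over an affine variety is trivial, so $G$ is given by a
class in $H^2(G/Q,k)$. This group vanishes since $G/Q$ is connected reductive
\cite[II.4.11]{Ja03}. Hence $G\cong\mathbb G_a\times G/Q$, which is not perfect.

(b) Factor out a maximal one among the connected closed normal subgroups of $G$
properly contained in $Q$. By Lemma \ref{open}, it suffices to show that the
resulting group, still denoted by $G$, has a dense subgroup with two generators.
Now $Q$ is commutative, and its proper closed subgroups that are normal in $G$
are finite, hence central. By (a), the intersection $Z$ of $Q$ with the center of
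$G$ is finite.

Let $t$ generate a dense subgroup of a maximal torus $T$ of $G$. Take
$\bar b\in G/Q$ as in Lemma \ref{pair} for the image of $T$, and lift $\bar b^2$
to $t'\in T$. Suppose that $H=\overline{\langle t,b\rangle}$ differs from $G$ for
every lift $b$ of $\bar b$. Since $HQ=G$, the subgroup $H\cap Q$ is normal in $G$
and proper in $Q$, so it lies in $Z$. Hence $b^2\in t'Z$ for every lift $b$. The
morphism
\[
Q\to Q,\qquad u\mapsto(ub)^2b^{-2}=u\,(bub^{-1}),
\]
thus takes finitely many values, and so is trivial. Therefore $\bar b$ acts on
$Q$ by inversion, and all commutators $[\bar b,a]$ act trivially. They generate
$G/Q$, contrary to (a).
\end{proof}

\begin{lemma}\label{small}
Let $G$ be connected and perfect, let $R$ be connected reductive, and let $C$ be
trivial or simple of rank one. If $K\ne\{e\}$, then $G$ is semisimple.
\end{lemma}

\begin{proof}
We first show that a general $x\in X$ has a closed $C$-orbit and a finite
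stabilizer in $C$. Let $C\ne\{e\}$, and let $\nu$ be a nontrivial cocharacter of
$C$. The set $G_\nu$ of all $g\in G$ for which $\nu(t)(g)$ has a limit at $0$ is
closed and stable under a Borel subgroup of $C$. It is proper, since $\nu$ is
conjugate to $\nu^{-1}$ and acts nontrivially on the affine variety $G$. By the
Hilbert--Mumford criterion, the points lacking the required property lie in
$C\cdot G_\nu^n$. This set has dimension at most $1+n(\dim G-1)<\dim X$.

Let $x$ be very general. By the above and Lemma \ref{fiber}, the fiber of $\pi$
through $x$ is $R\cdot x$, and the stabilizer of $x$ in $R$ is finite. By Theorem
\ref{general}(c), $P_x\cdot x\subseteq R\cdot x$. Let $\Gamma$ be the identity
component of
\[
\{(g,r)\in P_x\times R\mid r\text{ coincides with }\inn_g\text{ on }H_x\},
\]
which is a closed subgroup because $P_x\subseteq H_x$. The projection
$\Gamma\to P_x$ is surjective with finite kernel, so $\Gamma$ is perfect.

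Consider the homomorphism $R\to A\times R/D$, with $D$ as in \eqref{CD}. Its
kernel is finite. For $(g,r)\in\Gamma$ we have $\bar r=\kappa(g)$, so $\Gamma$
maps onto $A$. The group $R/D$ is trivial or simple of rank one, so its connected
perfect subgroups are $\{e\}$ and $R/D$. Hence $\Rad(\Gamma)$ has trivial image
in $A$ and in $R/D$, and therefore in $R$. This means that $\Rad(P_x)$
centralizes $H_x$. By Lemma \ref{perfect}(a), $P_x$ is semisimple. By Lemma
\ref{perfect}(b), so is $G$.
\end{proof}

\begin{proposition}\label{levi}
Let $G$ be any algebraic group, let $R$ be connected reductive, and let
$K\ne\{e\}$. Let $T$ be a maximal torus of $C$, and put $S=\mathscr P(G^T)$. Then
$R$ maps onto $A$, the group $S$ is an $R$-stable Levi subgroup, and
$\mathscr N_G(S)$ meets every component of $G$.
\end{proposition}

\begin{proof}
Let $z\in X\q C$ be thick and $w\in N_*$. By Theorem \ref{general} and Lemma
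\ref{fiber},
\begin{equation}\label{wz}
w_X(z)=r\cdot z\quad\text{for some $r\in D$ with }\bar r=\kappa(z)(w).
\end{equation}
The elements $\kappa(z)(w)$ are dense in $A$, so $D$ maps onto $A$.

Put $\widehat G=G\rtimes T$. Since $T$ acts trivially on $G^0/Q$, the radical of
$\widehat G$ is $Q\rtimes T$. Let $\widehat T\supseteq T$ be a maximal torus of
this radical. By conjugacy of maximal tori,
\begin{equation}\label{frattini}
\widehat G=(Q\rtimes T)\,\mathscr N_{\widehat G}(\widehat T).
\end{equation}
Hence $S_0:=\mathscr P(\mathscr N_{\widehat G}(\widehat T))$ maps onto $A$. By
rigidity of tori, $S_0$ centralizes $\widehat T$. So
$S_0\subseteq\mathscr P(G^T\times T)=S$, and $S$ maps onto $A$.

Let $T'$ be either $T$ or the identity component of the kernel of a root of
$(C,T)$. The connected reductive group $R'=\mathscr C_R(T')=\mathscr C_C(T')D$
acts on $G'=\mathscr P(G^{T'})\supseteq S$. We use the following theorem, due to
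Luna \cite{Lu75} in characteristic zero and to Bate, Geranios and Martin
\cite[Thm.\,1.1]{BGM19} in general: for a torus $T'$ of a reductive group $R$ and
an affine $R$-variety $Z$, the morphism $Z^{T'}\q\mathscr N_R(T')\to Z\q R$ is
finite. Apply it to the closed subvariety $Z=P^n$ of $X$. As $R'$ has finite index
in $\mathscr N_R(T')$, the morphism $(G')^n\q R'\to X\q R$ has finite fibers. By
Lemma \ref{finite}(b), the action of $\Aut(F_n)$ on $(G')^n\q R'$ is not
faithful.

For the image of $R'$ in $\Aut(G')$, the role of $C$ is played by the image of
$\mathscr C_C(T')/T'$. This group is trivial or simple of rank one. By Lemma
\ref{small}, $G'$ is semisimple, so $G'\to A$ has finite kernel. For $T'=T$ this
shows that $S$ is a Levi subgroup. For the other $T'$ it gives
$\dim G'=\dim A=\dim S$, whence $G'=S$. Thus $S$ is stable under all the groups
$R'$, and they generate $R$.

Finally, $S_0=S$ by dimension. By \eqref{frattini}, the normalizer of $S$ in
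$\widehat G$ meets every component. It contains $T$, so $\mathscr N_G(S)$ meets
every component of $G$.
\end{proof}

\section{A lemma on cocycles}\label{s:coc}

Let $s=(s_1,\ldots,s_n)\colon F_n\to\GL(W)$ be a finite-dimensional
representation. A cocycle is a map $\xi\colon F_n\to W$ with
$\xi(uv)=\xi(u)+s(u)\xi(v)$. Evaluation at $f_1,\ldots,f_n$ identifies the space
of cocycles with $W^n$. The coboundary map is then
\[
\delta_s\colon W\to W^n,\qquad v\mapsto\big((s_1-1)v,\ldots,(s_n-1)v\big).
\]
The formula $(c_s(u)\xi)(v)=s(u)\xi(u^{-1}vu)$ defines a representation
$c_s\colon F_n\to\GL(W^n)$. The cocycle identity gives
\begin{equation}\label{cs}
c_s(u)\xi=\xi+\delta_s(\xi(u)),\qquad c_s(u)\,\delta_s=\delta_s\,s(u).
\end{equation}

\begin{lemma}\label{cocycle}
Let $S\subseteq\GL(W)$ be a connected semisimple group normalized by
$g_1,\ldots,g_n\in\GL(W)$, and let $\langle S,g_1,\ldots,g_n\rangle$ be
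irreducible. Let $N$ be a normal subgroup of $F_n$, and let $E'$ be a dense subset
of $E=Sg_1\times\cdots\times Sg_n$ such that $s(N)$ is a dense subgroup of $S$ for
all $s\in E'$. If a closed subgroup $\mathcal K$ of $\GL(W^n)$ is normalized by
$S^n$ and contains $c_s(N)$ for all $s\in E'$, then $S^n\subseteq\mathcal K$.
\end{lemma}

\begin{proof}
We may assume $S\ne\{e\}$. By Clifford's theorem, $W$ is a semisimple $S$-module
without trivial summands. Intersecting $E'$ with a dense open subset of $E$, we
may assume that no coordinate $s_i$ of a point $s\in E'$ centralizes a simple
factor of $S$.

For $s\in E'$, the map $\delta_s$ is injective and $s(F_n)$ is irreducible. Let
$\Gamma_s\subseteq\mathcal K$ be the closure of $c_s(N)$. By \eqref{cs}, it acts
trivially on $W^n/\delta_sW$, and its image in $\GL(\delta_sW)=\GL(W)$ is $S$. Let
$U_s$ be the kernel of $\Gamma_s\to S$. Its elements have the form
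$1+\delta_s\ell$, where $\ell\colon W^n\to W$ is linear and vanishes on
$\delta_sW$. The group $c_s(F_n)$ normalizes $U_s$, and
\begin{equation}\label{conj}
c_s(u)(1+\delta_s\ell)c_s(u)^{-1}=1+\delta_s\,s(u)\,\ell .
\end{equation}

\emph{Step 1. Let $L\ne0$ be a subspace of $W^n$ stable under $\mathcal K$ and
$S^n$, and let $s\in E'$. Then $U_s$ acts nontrivially on $L$.}

The $n$ summands of $W^n$ have no common simple $S^n$-constituents. So
$L=W_1\oplus\cdots\oplus W_n$ for some $S$-submodules $W_i$ of $W$. Also
$L\cap\delta_sW=\delta_sW'$ for an $S$-submodule $W'$. Let $v\in W'$, $a\in S$ and
$a'=s_ias_i^{-1}$. Then
\[
(a'-a)v=(s_i-1)av-a'(s_i-1)v\in W_i .
\]
So all elements $a^{-1}a'$ act trivially on $(W'+W_i)/W_i$. Since $s_i$
centralizes no simple factor, no proper closed normal subgroup of $S$ contains
all of them. Hence $W'\subseteq W_i$, and
\begin{equation}\label{dimL}
\dim L\geqslant n\dim W'\geqslant2\dim W'.
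\end{equation}
A cocycle fixed by $\Gamma_s$ vanishes on $N$ by \eqref{cs}. It then takes values
in $W^{s(N)}=0$. Thus $\Gamma_s$ fixes no nonzero vector of $L$. As it acts
trivially on $L/\delta_sW'$, we have $W'\ne0$.

Suppose that $U_s$ acts trivially on $L$. Then the action of $\Gamma_s$ on $L$
factors through an action of $S$ with closed stabilizers. Take $T$ and $b$ as in
Lemma \ref{pair}, and let $t$ generate a dense subgroup of $T$. For this action,
$L^T$ is the kernel of $t-1\colon L\to\delta_sW'$, so $\dim L^T\geqslant\dim W'$
by \eqref{dimL}. The map $b-1\colon L^T\to\delta_sW'$ is injective, because
$\langle T,b\rangle$ is dense. Hence it is bijective. Since $b^2\in T$, we have
$(b+1)(b-1)L^T=0$. So $b$ acts on $W'$ as $-1$. Then all commutators $[b,a]$ act
trivially on $W'$, and so does $S$. This is a contradiction.

\emph{Step 2. The algebraic group $\mathcal G=\mathcal KS^n$ is irreducible on
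$W^n$.}

Let $L$ be as above. By Step 1, \eqref{conj}, and the irreducibility of $s(F_n)$,
we have $L\supseteq\delta_sW$ for all $s\in E'$. Now observe:
\begin{equation}\label{span}
\text{the spaces $\delta_sW$, for $s$ in any dense subset of $E$, span $W^n$.}
\end{equation}
Indeed, their span contains $\delta_sv$ for all $s\in E$. Varying only $s_i$, we
see that it contains the vectors $(a-1)g_iv$, $a\in S$, $v\in W$, of the $i$th
summand, and these span that summand. Hence $L=W^n$.

\emph{Step 3. Every $\beta\in\End(W^n)$ commuting with $\mathcal K$ is scalar.}

For $s\in E'$, Step 1 gives $1+\delta_s\ell\in U_s$ with $\ell\ne0$. By
\eqref{conj} and Burnside's theorem, $\beta$ commutes with $\delta_s\,\eta\,\ell$
for all $\eta\in\End(W)$. Every line of $\delta_sW$ is the image of such an
operator. So $\beta$ is scalar on $\delta_sW$. As $E$ is irreducible, one
eigenspace of $\beta$ contains $\delta_sW$ for a dense set of $s$. Now apply
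\eqref{span}.

\emph{Step 4.} By Step 2, $\mathcal G$ is reductive. Let $\mathcal K'$ be the
product of the simple factors of $\mathcal G^0$ not contained in $\mathcal K$. It
is connected, is normal in $\mathcal G$, and has finite intersection with the
normal subgroup $\mathcal K$. So it commutes with $\mathcal K$, and is trivial by
Step 3. Thus $\mathcal K\supseteq[\mathcal G^0,\mathcal G^0]\supseteq S^n$.
\end{proof}

\section{Proof of Theorem \ref{main}: conclusion}\label{s:nec}

Let $R$ be connected and $K\ne\{e\}$. Take $S$ from Proposition \ref{levi}, and
define $\psi\colon X\to Y$ as in Section \ref{s:suff}. It remains to show that $D$
acts trivially on $Y$.

\medskip
\emph{Step 1. The group $D$ and the group of conjugations by elements of $S$ have
the same image in $\Aut(X\q C)$.}

Let $\widetilde D$ be the identity component of the group of pairs
$(r,a)\in D\times S$ such that $r$ coincides with $\inn_a$ on $S$. Both projections
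of $\widetilde D$ are surjective with finite kernels, so $\widetilde D$ is
semisimple. For $(r,a)\in\widetilde D$, the automorphism $\inn_a^{-1}r$ of $G$
fixes $S$ pointwise, and so commutes with all conjugations by $S$. Hence
$(r,a)\mapsto\inn_a^{-1}r$ is a homomorphism. Its image $\Phi$ is perfect,
commutes with $C$, and acts trivially on $A$. We must show that $\Phi$ fixes every
thick point $z\in X\q C$.

Let $\varphi\in\Phi$ and $w\in N_*$. By \eqref{wz}, we have $w_X(z)=r\cdot z$ and
$w_X(\varphi\cdot z)=r'\varphi\cdot z$, where $r,r'\in D$ and
$\bar r=\bar r'=\kappa(z)(w)$. Since $w_X$ commutes with $\varphi$, we get
\[
r^{-1}\varphi r\cdot z\in Z_D\,\varphi\cdot z .
\]
The set of $r\in D$ with this property is closed and has dense image in $A$, so
it is all of $D$. As $D$ is connected and $Z_D$ is finite,
$r^{-1}\varphi r\cdot z=\varphi\cdot z$ for all $r\in D$. For
$(r,a)\in\widetilde D$, conjugation by $r$ on $\Phi$ coincides with conjugation by
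$\inn_a^{-1}r\in\Phi$. Hence all commutators of $\Phi$ fix $z$, and so does $\Phi$.

\medskip
Conjugation by an element of $S$ acts on $Y$ as a left translation. So it now
suffices to prove that $\psi$ is invariant under left translations by $S^n$. Fix
a component of $X$. By Proposition \ref{levi}, it contains a point
$g=(g_1,\ldots,g_n)\in\mathscr N_G(S)^n$, and it equals $Q^ngS^n$. Define
\[
\theta\colon Q^n\to X\q C,\qquad u\mapsto\pi_C(ug).
\]
For $a\in S^n$ we have $g^{-1}a^{-1}g\in S^n$ and
\begin{equation}\label{theta}
\theta(aua^{-1})=a\,\theta(u)\,(g^{-1}a^{-1}g).
\end{equation}
Thus $\psi(aug)=\psi(ug)$, and with it the theorem, will follow from
\begin{equation}\label{goal}
\theta(aua^{-1})=\theta(u)\quad\text{for all }a\in S^n,\ u\in Q^n .
\end{equation}

\medskip
\emph{Step 2. Automorphisms of $Q^n$ preserving $\theta$.}

Let $m=|Z_D|$, and let $N$ be the subgroup generated by all $w^{m!}$ with
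$w\in N_*$. It is nontrivial and normal in $F_n$. Put $E=S^ng\subseteq X$. As
$\kappa$ maps $E$ onto a component of $\Aut(A)^n$, the set $E'$ of thick points of
$E$ is dense. The group $\mathscr N_{G^0}(S)/S$ is a quotient of a subgroup of
$Q$, so $s(N_*)\subseteq S$ for all $s\in E$. For $s\in E'$, the subgroup $s(N)$ is
dense in $S$.

For $s\in E'$ and $w\in N_*$, consider the automorphism
\[
\beta_s(w)\colon X\to X,\qquad x\mapsto\inn_{s(w)}\circ x\circ\inn_w^{-1}.
\]
It depends multiplicatively on $w$, fixes $s$, and commutes with $C$. By Step 1
and Theorem \ref{general}(b), $\pi\circ\beta_s(w)=\pi$. So the induced automorphism
of $X\q C$ preserves the fiber of $\kappa$ through $\pi_C(s)$ and, by Lemma
\ref{fiber}, every $Z_D$-orbit in that fiber. For $w\in N$ it is therefore the
identity on that fiber.

Since $Q$ is normal in $G$, the map $\beta_s(w)$ preserves $Q^ns$. Define an
automorphism $\gamma_s(w)$ of the variety $Q^n$, fixing $e$, by
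$\beta_s(w)(us)=\gamma_s(w)(u)\,s$. We have $\theta(u)=\pi_C(us)(s^{-1}g)$ with
$s^{-1}g\in S^n$. Hence
\begin{equation}\label{inv}
\theta\circ\gamma_s(w)=\theta\quad\text{for all }s\in E',\ w\in N.
\end{equation}
For $x=us$, the map $\zeta\colon F_n\to Q$, $v\mapsto x(v)s(v)^{-1}$, satisfies
$\zeta(vv')=\zeta(v)\,s(v)\zeta(v')s(v)^{-1}$. The automorphism $\beta_s(w)$
replaces it by $v\mapsto s(w)\zeta(w^{-1}vw)s(w)^{-1}$. So the differential of
$\gamma_s(w)$ at $e$ is the operator $c_s(w)$ of Section \ref{s:coc} for the adjoint
action on the Lie algebra $\mathfrak q$ of $Q$.

\medskip
\emph{Step 3. Passage to jets.}

Let $(\mathcal O,\mathfrak m)$ be the local ring of $Q^n$ at $e$, and let
$\mathcal F\subseteq\mathcal O$ be the pullback under $\theta$ of the local ring of
$X\q C$ at $\theta(e)$. By \eqref{theta}, $\mathcal F$ is stable under conjugation
by $S^n$. Choose a composition series $(\mathfrak q_i)$ of $\mathfrak q$ as a
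module over $\langle S,g_1,\ldots,g_n\rangle$.

Fix $j\geqslant2$. The automorphism group $J$ of the algebra
$\mathcal O/\mathfrak m^j$ is an affine algebraic group, and the natural
homomorphism $J\to\GL(\mathfrak q^n)$ has unipotent kernel. Let $\mathcal K$ be the
closed subgroup of those elements of $J$ that fix the image of $\mathcal F$
pointwise and preserve every $\mathfrak q_i^n$. It is normalized by the image
$\Sigma$ of $S^n$ in $J$. By \eqref{inv}, it contains the images of all
$\gamma_s(w)$ with $s\in E'$, $w\in N$. Put $\mathcal G=\mathcal K\Sigma$. The
group $\mathcal G/\mathcal K$ is perfect.

For a factor $W$ of the composition series, let $\mathcal G_W$ be the kernel of
$\mathcal G\to\GL(W^n)$. By Lemma \ref{cocycle}, $\mathcal G$ and $\mathcal K$ have
the same image in $\GL(W^n)$. So $\mathcal G_W$ maps onto $\mathcal G/\mathcal K$.
If two normal subgroups map onto a perfect group, so does their commutator, and
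hence their intersection. Thus $\bigcap_W\mathcal G_W$ maps onto
$\mathcal G/\mathcal K$. But this intersection is unipotent, hence nilpotent.
Therefore $\mathcal G=\mathcal K$.

As $j$ was arbitrary, Krull's intersection theorem shows that $S^n$ fixes
$\mathcal F$ pointwise. So, for each $a$, the equality \eqref{goal} holds near $e$,
and hence on all of the irreducible variety $Q^n$. This completes the proof of
Theorem \ref{main}. \qed

\section{Proofs of Corollary \ref{cor} and Proposition \ref{example}}\label{s:cor}

\begin{proof}[Proof of Corollary {\rm\ref{cor}}]
(a) The first assertion is immediate from Theorem \ref{main}. Let $G$ be
reductive, let $R^0=CD$ map onto $A$, and put $S=[G^0,G^0]$. The components of
$G/S$ are isomorphic to tori as varieties, and every morphism from the semisimple
group $D$ to a torus is constant. So $D$ acts trivially on $G/S$, and condition
(b) of Theorem \ref{main} holds.

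(b) By Mostow's theorem \cite{Mo56}, $R^0$ lies in a reductive complement $M$ to
the unipotent radical of $P\rtimes R^0$. Then $M\cap P$ is an $R^0$-stable Levi
subgroup of $G$. For any such subgroup $S$, the smooth irreducible variety
$(G/S)^n$ has an $R^0$-fixed point $o$ with tangent space $\mathfrak q^n$. Let
$(\mathcal O,\mathfrak m)$ be its local ring at $o$, and let $\mathcal F$ be the
local ring of $(G/S)^n\q C$ at the image of $o$. By complete reducibility,
$\mathcal F$ maps onto
\[
(\mathcal O/\mathfrak m^j)^C\cong\textstyle\bigoplus_{i<j}k[\mathfrak q^n]_i^C
\]
for every $j$, where the isomorphism is one of $R^0$-modules. The kernels of these
maps have zero intersection. Hence $R^0$ acts trivially on $(G/S)^n\q C$ if and
only if it acts trivially on $k[\mathfrak q^n]^C$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{example}}]
Here $R$ maps onto $A$, the group $C$ is the image of $\SL_m$, and $S=\SL_2$ is an
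$R$-stable Levi subgroup. The argument of Section \ref{s:nec} applies to this $S$:
it uses only that $S$ is $R$-stable and that $\mathscr N_G(S)$ meets every
component. So the action is not faithful exactly when $\SL_2$ acts trivially on
$(G/S)^n\q C=\Mat_{2n\times m}\q\SL_m$.

If $m>2n$, this quotient is a point. If $m=2n$, it is the line with coordinate
$\det$, which is $\SL_2$-invariant. Let $m<2n$. The diagonal torus of $\SL_2$
multiplies $n$ rows by $t$ and the other $n$ rows by $t^{-1}$. Hence some
$m\times m$ minor is not $\SL_2$-invariant, although it is $\SL_m$-invariant.
\end{proof}

\section{Proof of Theorem \ref{kernel}}\label{s:kernel}

(a) In the spirit of Horowitz's work on $\SL_2$ \cite{Ho72}, \cite{Ho75}, we
recover the cyclic length of a word from a trace. Let $V$ be the simple $A$-module
whose highest weight is the sum $2\rho$ of the positive roots. Its character
$\chi$ is invariant under $\Aut(A)$. For $w\in F_n$, the function
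$x\mapsto\chi(\kappa(x(w)))$ on $(G^0)^n$, extended by zero to $X$, is
$R$-invariant and so factors through $\pi$. Hence, for $\sigma\in K$,
\begin{equation}\label{trace}
\chi\big(y(\sigma(w))\big)=\chi(y(w))\quad\text{for all }y\in A^n,\ w\in F_n .
\end{equation}

Let $\lambda$ be a regular dominant cocharacter, and put
$h=\langle2\rho,\lambda\rangle>0$. On $V$ we have
$\lambda(t)=t^h\Pi_1+\cdots+t^{-h}\Pi_{-1}$, where
$\Pi_\varepsilon=v_\varepsilon\otimes v_\varepsilon^*$ are projections of rank one.
As $V$ is simple, we can choose $a_1,\ldots,a_n\in A$ such that
$v_\varepsilon^*(a_i^{-1}a_jv_{\varepsilon'})\ne0$ for all $i\ne j$ and
$\varepsilon,\varepsilon'=\pm1$. Put $y_t(f_i)=a_i\lambda(t)a_i^{-1}$. Let
$w=f_{i_1}^{\varepsilon_1}\cdots f_{i_l}^{\varepsilon_l}$, $\varepsilon_j=\pm1$, be
a nonempty cyclically reduced word. The Laurent polynomial $\chi(y_t(w))$ has
degree at most $hl$, and its coefficient of $t^{hl}$ is
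\[
\prod_{j\in\mathbb Z/l}v_{\varepsilon_j}^*
\big(a_{i_j}^{-1}a_{i_{j+1}}v_{\varepsilon_{j+1}}\big).
\]
This is nonzero, because $i_j=i_{j+1}$ implies $\varepsilon_j=\varepsilon_{j+1}$. By
\eqref{trace}, $\sigma$ preserves cyclic length, that is, translation length in
the Cayley tree.

So each $\sigma(f_i)$ has translation length $1$, and each $\sigma(f_if_j)$ has
translation length $2$. The axes of $\sigma(f_i)$ and $\sigma(f_j)$ must meet: if
they were at distance $l>0$, the product would have translation length $2+2l$.
Finitely many pairwise intersecting subtrees have a common vertex. After composing
$\sigma$ with an inner automorphism, this vertex is $e$, and every $\sigma(f_i)$ is
a letter. Thus each element of $K$ is, modulo $\Int(F_n)$, a signed permutation of
the generators.

The image of $K$ in $\GL_n(\mathbb Z)$ is then a finite normal subgroup. It is
centralized by a subgroup of finite index, so it lies in $\{\pm1\}$. Hence
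$K\subseteq\Int(F_n)\langle\iota\rangle$. If $K\not\subseteq\Int(F_n)$, then the
class of $\iota$ is central in $\Out(F_n)$. This is false for $n\geqslant3$.
Indeed, let $\tau$ send $f_1$ to $f_1f_2$ and fix the other generators. Then
$\iota\tau\iota$ sends $f_1$ to $f_2f_1$. These two distinct automorphisms both fix
$f_2$ and $f_3$, so they do not differ by an inner automorphism.

\medskip
(b) Let $R^0$ be epimorphic, and let $(\mathcal O,\mathfrak m)$ be the local ring
of $X$ at $e$. The pullback of the local ring at $\pi(e)$ consists of
$R^0$-invariants. Their images in the finite-dimensional $A$-modules
$\mathcal O/\mathfrak m^j$ are $A$-invariant, so they are $A$-invariant themselves.
As $X$ is irreducible, $\pi$ is $A$-invariant. By \eqref{inner},
$K\supseteq\Int(F_n)$.

Let $R^0$ be not epimorphic. We show that $k[X]^R\not\subseteq k[X]^A$. Since $P$
is semisimple, Theorem \ref{general}(d) then gives $K=\{e\}$. For this assertion
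on invariants, we may assume that $k$ is uncountable. There are a
finite-dimensional $A$-module $V$, a vector $v\in V^{R^0}$, and $a\in A$ with
$av\ne v$. Take a thick $y\in A^n$. By Lemma \ref{fiber}(a), $(A\cdot y)\times V$
is closed in $A^n\times V$, and all stabilizers in it are trivial. So the orbits of
$(y,v)$ and $(y,av)$ are closed and distinct. Some $F\in k[A^n\times V]^A$
separates them. The function $f(x)=F(\kappa(x),v)$ is $R^0$-invariant but not
$A$-invariant. It is integral over $k[X]^R$. If $k[X]^R\subseteq k[X]^A$, then $f$
takes finitely many values on each $A$-orbit, and so is $A$-invariant. This is a
contradiction.

\medskip
(c) By (a) and (b), we only have to decide when $\iota\in K$ for $n=2$. As $\pi$
is $A$-invariant, we may replace $R$ by the reductive group $RA$. This changes
neither $K$ nor the stated condition. We may then assume that $k$ is uncountable.

Let $\iota\in K$. By Lemma \ref{fiber}(b), the fiber of $\pi$ through a very
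general pair $(g,h)$ is an $R$-orbit. So some $r\in R$ inverts both $g$ and $h$.
Each of them generates a dense subgroup of a maximal torus, and $r$ inverts both
tori. In particular, $r$ inverts $Q$ and preserves every simple factor.

Let $\vartheta$ be an automorphism of $A$ inverting a maximal torus $T$, and put
$M=A^\vartheta$. The automorphisms inverting $T$ form the coset $T\vartheta$, and
they are all $T$-conjugate. It follows that every automorphism inverting a maximal
torus is $A$-conjugate to $\vartheta$, and that every maximal torus inverted by
$\vartheta$ is $M$-conjugate to $T$. So the conjugates of the pairs
$(t,mt'm^{-1})$, with $t,t'\in T$ and $m\in M$, are dense in $A^2$. Hence
\[
\dim A\leqslant\dim M+2\dim T.
\]
Let $B\supseteq T$ be a Borel subgroup, and let $l$ be the number of positive
roots. The group $M\cap B$ lies in $B\cap\vartheta(B)=T$, so it is finite, and
$\dim M\leqslant l$. Since $\dim A=2l+\dim T$, we get $l\leqslant\dim T$. Thus all
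simple factors have type ${\sf A}_1$.

For the converse we use a classical property of the Lie product in $\SL_2$; see
\cite{Go09}. For general $g,h\in\SL_2$, the matrix $b=gh-hg$ is invertible, and
$b$, $bg$, $bh$ have trace zero. The adjugate of a traceless $2\times2$ matrix is
its negative. Taking the adjugate of $bg$ thus gives $bg=g^{-1}b$, and likewise
$bh=h^{-1}b$. Now let $G$ and $r\in R$ be as in the statement. Modifying $r$ by an
inner automorphism, we may assume that it is trivial on $[G,G]$. Then a general
pair in $G^2$ is carried to its inverse by an element of $rA$. Hence $\iota\in K$.
\qed

\section{Proof of Proposition \ref{rankone}}\label{s:one}

Here $X=G$ and $\iota_X(g)=g^{-1}$. If $\iota\in K$, then $\iota_X$ fixes $k[G]^R$
pointwise. The converse also holds. Indeed, let $(\mathcal O,\mathfrak m)$ be the
local ring of $G$ at $e$. The surjections of $A$-modules
$k[G]\to\mathcal O/\mathfrak m^j$ split, so they are surjective on $R$-invariants.
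If $\iota_X$ fixes $k[G]^R$, it therefore fixes $\mathcal O^R$, and
$\pi\circ\iota_X=\pi$.

The class functions are invariant under inversion if and only if $w_0$ inverts
$T$. Assume this; then all $A$-modules are self-dual. The space $k[G]^R$ is spanned
by the functions $g\mapsto\langle v,\varphi(g)\rangle$, where $V$ is a simple
$A$-module, $0\ne v\in V^R$, and $\varphi\colon G\to V^*$ is an equivariant
morphism. The vectors $\varphi(g)-\varphi(g^{-1})$ span a submodule of $V^*$. So
such a function is invariant under inversion exactly when $\varphi$ is, that is,
when $w_0\varphi(t)=\varphi(t)$ for all $t\in T$.

The vectors $\varphi(t)$ lie in $(V^*)^T$. A general $t\in T$ has a closed
conjugacy class isomorphic to $G/T$, and every equivariant morphism from this class
to $V^*$ extends to $G$. So the vectors $\varphi(t)$ fill $(V^*)^T\cong V^T$. The
assertion follows. \qed

\section{Final remarks}

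(a) Some lower bound on $n$ is necessary in Theorem \ref{general}(d). In
Proposition \ref{example} with $m=2n$, the action is not faithful and $P=G$. Yet
the $R$-invariant function $\det$ is not $P$-invariant. Indeed, take a point
$(M_i,g_i)_i$ with $\det\ne0$ and $g_1-1$ invertible. Conjugation by a suitable
element of $Q$ makes $M_1$ zero.

\smallskip
(b) Let $G$ be connected and nonsolvable, let $R$ be connected reductive, let
$n\geqslant3$, and suppose that the action is not faithful. Then $K$ consists
exactly of the inner automorphisms acting trivially on $Y=(G/S)^n\q C$. One
inclusion follows from Theorem \ref{kernel}(a), since $\psi$ factors through $\pi$.
Conversely, if $\psi\circ w_X=\psi$, then \eqref{almost} holds for every $x$. As
$X$ is irreducible, one element $a$ serves for all $x$. Taking $x=e$ gives $a=e$,
since $\pi$ separates $R$-fixed points.

\smallskip
(c) Corollary \ref{cor}(a) fails for $n=1$. Let $G=\SL_2$, and let $R$ be the image
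of the normalizer of the diagonal torus. The algebra $k[G]^R$ is generated by the
sum and the product of the diagonal entries, and both are preserved by inversion.

\begin{thebibliography}{BGGT12}

\bibitem[BGM19]{BGM19} M. Bate, H. Geranios, B. Martin, {\it Orbit closures and
invariants}, Math. Z. {\bf 293} (2019), 1121--1159.

\bibitem[BB92]{BB92} F. Bien, A. Borel, {\it Sous-groupes \'epimorphiques des
groupes lin\'eaires alg\'ebriques} I, C. R. Acad. Sci. Paris S\'er. I {\bf 315}
(1992), 649--653.

\bibitem[Bo91]{Bo91} A. Borel, {\it Linear Algebraic Groups}, 2nd ed., Graduate
Texts in Math., Vol. 126, Springer, New York, 1991.

\bibitem[BGGT12]{BGGT12} E. Breuillard, B. Green, R. Guralnick, T. Tao, {\it
Strongly dense free subgroups of semisimple algebraic groups}, Israel J. Math.
{\bf 192} (2012), 347--379.

\bibitem[FP92]{FP92} E. Formanek, C. Procesi, {\it The automorphism group of a free
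group is not linear}, J. Algebra {\bf 149} (1992), 494--499.

\bibitem[Go09]{Go09} W. M. Goldman, {\it Trace coordinates on Fricke spaces of some
simple hyperbolic surfaces}, in: {\it Handbook of Teichm\"uller Theory}, Vol. II,
Eur. Math. Soc., Z\"urich, 2009, pp. 611--684.

\bibitem[Ho72]{Ho72} R. Horowitz, {\it Characters of free groups represented in the
two-dimensional special linear group}, Comm. Pure Appl. Math. {\bf 25} (1972),
635--649.

\bibitem[Ho75]{Ho75} R. Horowitz, {\it Induced automorphisms on Fricke characters
of free groups}, Trans. Amer. Math. Soc. {\bf 208} (1975), 41--50.

\bibitem[Ja03]{Ja03} J. C. Jantzen, {\it Representations of Algebraic Groups}, 2nd
ed., Amer. Math. Soc., Providence, RI, 2003.

\bibitem[LS18]{LS18} B. Le Floch, I. Smilga, {\it Action of Weyl group on
zero-weight space}, C. R. Math. Acad. Sci. Paris {\bf 356} (2018), 852--858.

\bibitem[Lu75]{Lu75} D. Luna, {\it Adh\'erences d'orbite et invariants}, Invent.
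Math. {\bf 29} (1975), 231--238.

\bibitem[Mo56]{Mo56} G. D. Mostow, {\it Fully reducible subgroups of algebraic
groups}, Amer. J. Math. {\bf 78} (1956), 200--221.

\bibitem[MF82]{MF82} D. Mumford, J. Fogarty, {\it Geometric Invariant Theory}, 2nd
ed., Springer, Berlin, 1982.

\bibitem[Ne78]{Ne78} P. E. Newstead, {\it Introduction to Moduli Problems and Orbit
Spaces}, Tata Institute of Fundamental Research, Bombay, 1978.

\bibitem[Po22]{Po22} V. L. Popov, {\it Faithful actions of automorphism groups of
free groups on algebraic varieties}, {\tt arXiv:2207.08912} (2022).

\bibitem[Po23]{Po23} V. L. Popov, {\it Embeddings of automorphism groups of free
groups into automorphism groups of affine algebraic varieties}, Trudy Mat. Inst.
Steklova {\bf 320} (2023), 287--297; {\tt arXiv:2207.13072}.

\bibitem[Ti72]{Ti72} J. Tits, {\it Free subgroups in linear groups}, J. Algebra
{\bf 20} (1972), 250--270.

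\end{thebibliography}
\end{document}
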